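\documentclass[reqno, 11pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage[hidelinks]{hyperref}
\usepackage[shortlabels]{enumitem}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\wh}{\widehat}
\newcommand{\bl}{\bar\ell}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\N}{\mathbb{N}}
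\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\lev}{lev}
\DeclareMathOperator{\arc}{arc}

\title[Induced arithmetic removal]{Induced arithmetic removal: \\ lattices, the integers, and groups of large exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the lattice $\Z^n$ satisfies an induced arithmetic removal lemma if and only if $n\geq2$. For $n\geq 2$ and any family of colored linear patterns, of any complexity, a coloring of $[N]^n$ in which each pattern has density $o(1)$ can be changed at $o(N^n)$ points so that no instance survives. For $n=1$ this is true for translation-invariant patterns, but false for a certain finite family of complexity 1 patterns. The same family is a counterexample in every finite abelian group of large exponent. This disproves a conjecture of Fox, Tidor, and Zhao.
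\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

A removal lemma says that an object with few copies of a forbidden configuration is close to an object with none. The first example was the triangle removal lemma of Ruzsa and Szemer\'edi \cite{RS78}. Green \cite{G05} found a counterpart for a linear equation in an abelian group, and Kr\'al'--Serra--Vena \cite{KSV12,KSV13} and Shapira \cite{S10} extended it to systems of equations.

In those results a configuration is destroyed by deleting something, and a deletion never creates a new copy. In an \emph{induced} removal lemma the forbidden configurations are colored, the only available move is to change a color, and each change may create new copies. For graphs, induced removal was proved by Alon, Fischer, Krivelevich, and Szegedy \cite{AFKS00}, and for infinite families by Alon and Shapira \cite{AS08}.

The arithmetic theory has been developed in vector spaces over a fixed finite field. Bhattacharyya, Grigorescu, and Shapira \cite{BGS15} treated complexity 1 patterns over $\F_2$, and Bhattacharyya, Fischer, Hatami, Hatami, and Lovett \cite{BFHHL13} treated translation-invariant patterns of bounded complexity. Fox, Tidor, and Zhao \cite{FTZ22} proved that, for complexity 1 patterns over any $\F_q$, one can remove all instances with nonzero entries. Tidor and Zhao \cite{TZ22} then allowed arbitrary families of patterns over $\F_p$, removing the generic instances, and Gladkova \cite{Gl24} removed all instances of partition-regular patterns of complexity 1.

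Fox, Tidor, and Zhao asked what happens in other groups, singling out $\Z$. They conjectured that their theorem extends to all patterns with integer coefficients in all abelian groups, subject to unspecified exceptions for patterns of infinite complexity and for trivial solutions. We settle this question for every lattice and for all finite abelian groups of large exponent. The answer is not the conjectured one.

\subsection{Colored patterns}

\begin{defn}
An \emph{$r$-colored pattern} is a pair $H=(A,\psi)$, where $A$ is an integer matrix with $k$ columns and $\psi\colon[k]\to[r]$. Let $D$ be a finite subset of an abelian group and let $\phi\colon D\to[r]$. An \emph{$H$-instance} is a tuple $x\in D^k$ with $Ax=0$ and $\phi(x_i)=\psi(i)$ for each $i$. The \emph{$H$-density} of $\phi$ is the number of $H$-instances divided by $|D|^{k-\rank A}$. For a family $\cH$, we call $\phi$ \emph{$\cH$-free} if it has no $H$-instance for any $H\in\cH$.
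\end{defn}

The entries of an instance need not be distinct. A pattern is \emph{translation-invariant} if each row of $A$ sums to zero. Parametrize the kernel of $A$ by linear forms $L_1,\dots,L_k$. Following the criterion of Gowers and Wolf \cite{GW10}, we say that the pattern has \emph{complexity 1} if $L_1^2,\dots,L_k^2$ are linearly independent. It has \emph{infinite complexity} if two of the forms are proportional, as for the equation $x=2y$.

\subsection{Results}

In rank at least two, induced removal holds with neither of the anticipated exceptions.

\begin{thm}[Induced removal in lattices]
\label{thm:main}
Let $n\geq2$ and let $\cH$ be any family of $r$-colored patterns, finite or infinite. For every $\epsilon>0$ there are a finite $\cH_0\subseteq\cH$ and $\delta>0$ with the following property. For every $N$, every coloring $\phi\colon[N]^n\to[r]$ with $H$-density at most $\delta$ for all $H\in\cH_0$ can be made $\cH$-free by recoloring at most $\epsilon N^n$ points.
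\end{thm}

This has a consequence in rank one, which covers for instance colored arithmetic progressions of all lengths.

\begin{cor}
\label{cor:ti}
Theorem~\ref{thm:main} also holds for $n=1$ if every pattern in $\cH$ is translation-invariant.
\end{cor}

For general patterns, the hypothesis $n\geq2$ is necessary.

\begin{thm}[Failure of induced removal]
\label{thm:counter}
There are $r$ and a finite family $\cH$ of $r$-colored complexity 1 patterns such that for every $\delta>0$ there are $c>0$ and $N_0$ with the following property. Let $D$ be either $[N]$ with $N\geq N_0$, or a finite abelian group of exponent at least $N_0$. Then there is a coloring $\phi\colon D\to[r]$ such that
\begin{enumerate}
\item $\phi$ has $H$-density at most $\delta$ for every $H\in\cH$;
\item every coloring that differs from $\phi$ on at most $|D|/300$ points has $H$-density at least $c$ for some $H\in\cH$.
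\end{enumerate}
\end{thm}

In particular, induced removal fails in $\Z/p\Z$ for large primes $p$. Since $c$ does not depend on $D$, the conjecture cannot be rescued by declaring any $o(1)$-fraction of the solutions to be trivial.

\begin{rem}
The proof of Theorem~\ref{thm:main} uses compactness and gives no bound on $\delta$. Neither theorem addresses groups of bounded exponent, where \cite{FTZ22,TZ22,Gl24} remain the relevant results.
\end{rem}

Section~\ref{sec:strategy} outlines both proofs. Section~\ref{sec:main} deduces Theorem~\ref{thm:main} from two propositions about nilsequences, which are proved in Section~\ref{sec:nil}. Section~\ref{sec:counter} proves Theorem~\ref{thm:counter} and can be read independently of Section~\ref{sec:nil}. Section~\ref{sec:ext} proves Corollary~\ref{cor:ti}.

\section{Proof strategy}
\label{sec:strategy}

The proofs in \cite{FTZ22,TZ22} regularize the coloring away from the origin and repair a neighborhood of the origin by Ramsey theory. We instead repair a finite coloring by sampling from a limit object. This idea comes from the graph and hypergraph setting, where it was used by Lov\'asz--Szegedy \cite{LS10}, Elek--Szegedy \cite{ES12}, and Austin--Tao \cite{AT10}.

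\smallskip
\noindent\textbf{Strategy for Theorem~\ref{thm:main}:}
\begin{enumerate}
\item \textbf{Take a limit.} A sequence of counterexamples $\phi_j$ has a limit $\phi$ in which all patterns have density zero. Call a color \emph{allowed} at a point if it has positive conditional probability given all nilsequences. The allowed colors still form each pattern with density zero.
\item \textbf{Sample.} Map $[N_j]^n$ into the limit by a random integer matrix $T$. Almost surely, every coloring that gives each $v$ a color allowed at $Tv$ is $\cH$-free. An argument in the style of the Lebesgue density theorem shows that this includes degenerate instances.
\item \textbf{Stay close.} Bias $T$ so that the nilsequences take nearly the same values at $Tv$ as at $v$. If $v$ is primitive then $Tv$ is otherwise uniformly random, so $\phi_j(v)$ is usually allowed at $Tv$ and can be kept.
\end{enumerate}
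We actually color one ray $\{v,2v,3v,\dots\}$ at a time, with $v$ primitive, and this takes care of infinite complexity. For $n\geq 2$ most points of $[N]^n$ lie on short rays. For $n=1$ there is a single ray.

The counterexample turns this difference into an obstruction. Suppose that two characters $\chi,\chi'$ of $\Z$ are trivial. Then all their $u$-th roots vanish on $u\Z$, and almost every integer has a large divisor $u$. For two generic characters, on the other hand, the set where some pair of $u$-th roots with $u$ large is very close to zero has small measure.

\smallskip
\noindent\textbf{Strategy for Theorem~\ref{thm:counter}:}
\begin{enumerate}
\item \textbf{Build a model.} Color a compact group so that the colors record all rational combinations of three generic characters, and declare the small set just described to be red.
\item \textbf{Enforce it.} Find finitely many patterns, absent from the model, that force a pattern-free coloring to record such data consistently. To get by with finitely many, we simulate a counter machine.
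\item \textbf{Hide a relation.} Pull the model back along three characters which satisfy two relations of large height. The resulting coloring has few instances, but any nearby coloring without instances must find the relations and turn red.
\end{enumerate}
Simulating computation by finitely many local constraints is an old idea from tiling theory. In extremal combinatorics, related universality results appear in \cite{CKM18,LL26}.

\section{Proof of main theorem}
\label{sec:main}

\subsection{Limits and frames}

Fix a nonprincipal ultrafilter $\omega$ on $\N$ and integers $N_j\to\infty$. A \emph{limit} object is an element of the corresponding ultraproduct, and ordinary objects are called \emph{standard}. We write $N=(N_j)$ and denote the standard part by $\st$. Implied constants are standard, and $|\cdot|$ is the supremum norm. For the use of ultraproducts in higher-order Fourier analysis, see \cite{GTZ12,Sz12}.

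Let $\Omega$ be the set of limit vectors $y\in{}^*\Z^n$ with $|y|=O(N)$, and let $B=[N]^n\subset\Omega$. We regard $\Omega^m$ as a set of $n\times m$ matrices. Let $\mu_m$ be the Loeb measure on $\Omega^m$ obtained by giving each point mass $N^{-nm}$, and let $\mu=\mu_1$. We use Fubini's theorem for Loeb measures freely. If $v\in\Z^m$ is nonzero, then $T\mapsto Tv$ pushes the restriction of $\mu_m$ to a box of side $O(N)$ forward to a measure bounded by a constant times $\mu$. In particular, this map pulls null sets back to null sets.

A \emph{graded group} is a connected, simply connected nilpotent Lie group $G$ whose Lie algebra has a rational structure and a rational decomposition $\fg=\bigoplus_{i\geq1}\fg_i$ with $[\fg_i,\fg_{i'}]\subseteq\fg_{i+i'}$. All lattices in $G$ are taken to be compatible with the rational structure. Let $G[m]$ be the group, under pointwise multiplication, of maps
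\[
\exp\Big(\sum_i p_i\Big)\colon\R^m\to G,\qquad p_i\colon \R^m\to\fg_i\text{ a homogeneous polynomial of degree }i.
\]
It is again a graded group. If $\Gamma$ is a lattice in $G$, let $\Gamma[m]$ consist of the elements of $G[m]$ that map $\Z^m$ into $\Gamma$. This subgroup is discrete, and it contains every element whose logarithm has sufficiently divisible integer coefficients in a fixed rational basis. Hence it is a lattice in $G[m]$.

\begin{defn}
A \emph{frame} consists of a standard graded group $G$, a standard lattice $\Gamma$, a standard integer $Q\geq1$, and a limit element $g=(g_j)$ of $G[n]$. For each $m$ put
\[
\cX[m]=\R^{n\times m}\times(\Z/Q\Z)^{n\times m}\times G[m]/\Gamma[m],
\]
and let $\lambda_m$ be the product of Lebesgue measure and the two invariant probability measures. Define $\pi\colon\Omega^m\to\cX[m]$ by
\[
\pi(T)=\st\big(T/N,\ T\bmod Q,\ (g\circ T)\Gamma[m]\big).
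\]
The frame is \emph{regular} if $\pi$ pushes $\mu_m$ forward to $\lambda_m$ for every $m$.
\end{defn}

The group $\cG[m]=\R^{n\times m}\times G[m]$ acts on the first and third factors of $\cX[m]$, preserving $\lambda_m$. A real $m\times m'$ matrix $V$ gives a homomorphism $\cG[m]\to\cG[m']$ by right multiplication and composition, written $u\mapsto uV$. If $V$ is integral, it also gives a map $\xi\mapsto\xi V$ from $\cX[m]$ to $\cX[m']$, and
\[
\pi(TV)=\pi(T)V,\qquad (u\xi)V=(uV)(\xi V).
\]

A \emph{nilfunction} is a function $F\circ\pi$ on $\Omega$, for some frame and some $F\in C_c(\cX[1])$. Let $\cZ$ be the $\sigma$-algebra generated by the nilfunctions and the null sets. It contains $B$. For each standard $\sigma\in\N$, it is closed under taking preimages by $y\mapsto\sigma y$.

We need two facts, both proved in Section~\ref{sec:nil}. The first is a regularity and counting lemma.

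\begin{prop}[Structure]
\label{prop:structure}
\leavevmode
\begin{enumerate}[(a)]
\item Given $\eta>0$ and finitely many sets $S\subseteq B$ in $\cZ$, there are a regular frame and functions $F_S\in C_c(\cX[1])$ with values in $[0,1]$ such that $\norm{1_S-F_S\circ\pi}_1\leq\eta$ for each $S$.
\item Let $\bl_1,\dots,\bl_t$ be nonzero, pairwise non-proportional vectors generating $\Z^d$, and let $f_1,\dots,f_t$ be bounded measurable functions supported on $B$. Then
\[
\int\prod_{a=1}^tf_a(X\bl_a)\,d\mu_d(X)=\int\prod_{a=1}^t\E[f_a\mid\cZ](X\bl_a)\,d\mu_d(X).
\]
\end{enumerate}
\end{prop}

The second says that prescribing $\pi(T)$ tells us nothing about $Tv$ beyond $\pi(Tv)$, provided that $v$ is \emph{primitive}, meaning that its entries have no common factor.

\begin{prop}[Lifting]
\label{prop:lift}
Fix a regular frame. Let $\xi$ be a random element of $\cX[m]$ with density $h\in C_c(\cX[m])$, and let $T\in\Omega^m$ have law $(h\circ\pi)\mu_m$, so that $\pi(T)$ has the law of $\xi$. If $v\in\Z^m$ is primitive, then $Tv$ has law $(h_v\circ\pi)\mu$, where $h_v$ is the density of $\xi v$.
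\end{prop}

We call $T$ the \emph{lift} of $\xi$. The proposition applies to $u\xi_0$ whenever $u\in\cG[m]$ has a continuous, compactly supported density and $\xi_0\in\cX[m]$ is independent of $u$ with compactly supported law.

\subsection{Degenerate instances}

For measurable $E\subseteq B$, define the \emph{hull} $\wh E=\{\E[1_E\mid\cZ]>0\}\subseteq B$. Up to null sets, it is the smallest member of $\cZ$ containing $E$. Consequently, for $\sigma\in\N$ and measurable $E,E'\subseteq B$,
\begin{equation}
\label{eq:dilate}
\sigma E\subseteq E'\quad\Longrightarrow\quad \sigma y\in\wh{E'}\text{ for almost every }y\in\wh E,
\end{equation}
because $\{y:\sigma y\in\wh{E'}\}$ lies in $\cZ$ and contains almost all of $E$.

\begin{lemma}
\label{lem:degenerate}
Let $\bl_1,\dots,\bl_t$ be primitive, pairwise non-proportional vectors generating $\Z^d$. Let $E_1,\dots,E_t\subseteq B$ be measurable, and suppose that the set of $X\in\Omega^d$ with $X\bl_a\in E_a$ for all $a$ is null. Let $X_0$ be a standard integer $n\times d$ matrix with $X_0\bl_a\neq0$ for all $a$. Then the set of $T\in\Omega^n$ with $TX_0\bl_a\in\wh E_a$ for all $a$ is null.
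\end{lemma}

\begin{proof}
By Proposition~\ref{prop:structure}(b),
\begin{equation}
\label{eq:null}
\mu_d\{X:X\bl_a\in\wh E_a\text{ for all }a\}=0.
\end{equation}
Suppose the conclusion fails. Choose $T$ uniformly from a bounded subset, of positive measure, of the set in question, and put $X=TX_0$. Then $X\bl_a\in\wh E_a$ always, and there is a constant $C$ such that each $X\bl_a$ has law at most $C\mu$.

Let $\eta>0$. Proposition~\ref{prop:structure}(a) gives a regular frame and functions $F_a$ with $\|1_{\wh E_a}-F_a\circ\pi\|_1\leq\eta$. Thus $\E F_a(\pi(X\bl_a))\geq1-C\eta$. Let $u\in\cG[d]$ be independent of $T$ with a continuous, compactly supported density, and let $X'$ be the lift of $u\pi(X)$. Then $\pi(X'\bl_a)$ has the law of $(u\bl_a)\pi(X\bl_a)$. If $u$ is supported close enough to the identity, the uniform continuity of $F_a$ gives
\[
\E F_a(\pi(X'\bl_a))\geq1-(C+1)\eta.
\]
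The law of $\pi(X\bl_a)$ is at most $C\lambda_1$, and $\lambda_1$ is invariant, so the law of $(u\bl_a)\pi(X\bl_a)$ is also at most $C\lambda_1$. By Proposition~\ref{prop:lift}, the law of $X'\bl_a$ is at most $C\mu$. Therefore $X'\bl_a\notin\wh E_a$ with probability at most $(2C+1)\eta$.

The constant $C$ does not depend on $\eta$. For small $\eta$, we conclude that with positive probability $X'\bl_a\in\wh E_a$ for all $a$. The law of $X'$ is absolutely continuous with respect to $\mu_d$, which contradicts \eqref{eq:null}.
\end{proof}

\subsection{The recoloring}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Discard the patterns that have no solution in positive integers, as they have no instances. The remaining family is countable. If the theorem fails for some $\epsilon$, then there are colorings $\phi_j\colon[N_j]^n\to[r]$ in which the density of each $H\in\cH$ tends to zero, none of which can be made $\cH$-free by recoloring $\epsilon N_j^n$ points. We have $N_j\to\infty$, since a coloring that occurs infinitely often in the sequence is $\cH$-free. Let $\phi\colon B\to[r]$ be the limit coloring.

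\smallskip
\noindent\emph{Patterns and words.}
Let $H=(A,\psi)\in\cH$ and $d=k-\rank A$. A basis of the integer kernel of $A$ gives vectors $\ell_1,\dots,\ell_k$ generating $\Z^d$ such that the solutions of $Ax=0$ in $\Z^n$ are the tuples $(X\ell_i)_i$ with $X\in\Z^{n\times d}$. Since there is a positive solution, we can write $\ell_i=c_i\bl_{a(i)}$, where $c_i\in\N$ and the $\bl_a$ are primitive and pairwise non-proportional. Put
\[
E_{H,a}=\{y\in B: c_iy\in B\text{ and }\phi(c_iy)=\psi(i)\text{ whenever }a(i)=a\}.
\]
The $H$-density of $\phi_j$ tends to zero, so these sets satisfy the hypothesis of Lemma~\ref{lem:degenerate}.

For a finite word $w=(w_1,\dots,w_{|w|})$ over $[r]$, put
\[
E_w=\{y\in B:\sigma y\in B\text{ and }\phi(\sigma y)=w_\sigma\text{ for }1\leq\sigma\leq|w|\},
\]
and define $E_{w,j}\subseteq[N_j]^n$ in the same way from $\phi_j$. The box $[N_j]^n$ is partitioned into \emph{rays} $\{\sigma v:1\leq\sigma\leq N_j/|v|\}$ with $v$ primitive. A coloring of the box is a choice of one word for each ray.

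\smallskip
\noindent\emph{Sampling gives free colorings.}
Fix $j$. Let $T\in\Omega^n$ be a random matrix whose law is absolutely continuous and which almost surely maps $[N_j]^n$ into $B$. Call a word $w$ of length $\lfloor N_j/|v|\rfloor$ \emph{allowed} at a primitive $v\in[N_j]^n$ if $Tv\in\wh E_w$. Almost surely each $v$ has an allowed word, namely $(\phi(\sigma Tv))_\sigma$.

We claim that, almost surely, every coloring $\phi'$ of $[N_j]^n$ made of allowed words is $\cH$-free. Suppose that $(X_0\ell_i)_i$ is an $H$-instance in $\phi'$. For each $a$ write $X_0\bl_a=\sigma v$ with $v$ primitive and $\sigma\in\N$, and let $w$ be the word of $\phi'$ at $v$. Then $w_{\sigma c_i}=\psi(i)$ whenever $a(i)=a$, so $\sigma E_w\subseteq E_{H,a}$. Since $Tv\in\wh E_w$, \eqref{eq:dilate} gives $TX_0\bl_a\in\wh E_{H,a}$, outside an event of probability zero. By Lemma~\ref{lem:degenerate}, this holds for all $a$ only with probability zero. There are countably many choices of $H$, $X_0$, and the words, so the claim follows.

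Now keep the word of $\phi_j$ on each ray where it is allowed, and replace it by an allowed word on the other rays. It remains to choose $j$ and $T$ so that the expected number of changes is less than $\epsilon N_j^n$.

\smallskip
\noindent\emph{Long rays.}
Fix $0<\kappa<1$ with $n\kappa^{n-1}<\epsilon/2$. This is where we use $n\geq2$. The number of points on rays with $|v|<\kappa N_j$ is at most
\[
\sum_{1\leq i<\kappa N_j}ni^{n-1}\cdot\frac{N_j}{i}\leq n\kappa^{n-1}N_j^n<\frac\epsilon2N_j^n.
\]
The words on all other rays belong to the finite set $\cW$ of nonempty words of length at most $1/\kappa$. Put $\eta=\epsilon\kappa/(8|\cW|)$.

\smallskip
\noindent\emph{Choice of $T$.}
Apply Proposition~\ref{prop:structure}(a) to the sets $\wh E_w$ with $w\in\cW$. In the resulting regular frame, choose Borel functions $b_w\colon\cX[1]\to[0,1]$ with $b_w\circ\pi=\E[1_{\wh E_w}\mid\pi]$. Then $\|1_{\wh E_w}-b_w\circ\pi\|_1\leq2\eta$.

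Let $u=(P,\gamma)$ be a random element of $\cG[n]$ with a continuous, compactly supported density, such that $I+P$ always has positive entries, row sums less than $1$, and determinant greater than $1/2$. Such a $u$ can be supported arbitrarily close to the identity. Write $s(\xi)\in\R^n$ for the first coordinate of $\xi\in\cX[1]$, so that $us(\xi)\in\cG[1]$, and define
\[
\cK b(\xi)=\E_u\,b\big((us(\xi))\,\xi\big).
\]
For fixed $u$, the map $\xi\mapsto(us(\xi))\xi$ applies $I+P$ to the first coordinate and preserves the measure on the fibers. So $\cK$ has norm at most $2$ on $L^1(\lambda_1)$. For $b\in C_c(\cX[1])$, we have $\cK b\to b$ in $L^1$ as the support of $u$ shrinks to the identity, and hence the same holds for all $b\in L^1$. Fix $u$ with $\norm{\cK b_w-b_w}_1\leq\eta$ for all $w\in\cW$.

Each $\cK b_w$ is continuous at every $\xi$ with $s=s(\xi)\neq0$. Indeed, if $\xi'\to\xi$, write $s(\xi')=Vs$ with $V\to I$, and $\xi'=u'\xi$ with $u'$ tending to the identity of $\cG[1]$. The law of $uV$ tends to that of $u$ in total variation. Also $us$ has a density on $\cG[1]$, because $u\mapsto us$ is a surjective homomorphism. So the law of $((uV)s)u'\xi$ tends to that of $(us)\xi$ in total variation, which gives the continuity.

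Consider the standard point
\[
\xi_j=\big(I/N_j,\ I\bmod Q,\ g_j\Gamma[n]\big)\in\cX[n].
\]
For every $y=(y_j)\in\Omega$ we have $\pi(y)=\lim_\omega\xi_jy_j$. Let $T$ be the lift of $(u(I/N_j))\,\xi_j$. Then $\st(T/N)$ has the law of $(I+P)/N_j$, so $T$ maps $[N_j]^n$ into $B$ almost surely. For primitive $v\in[N_j]^n$, the point $\pi(Tv)$ has the law of $(u(v/N_j))(\xi_jv)$, and $s(\xi_jv)=v/N_j$. Proposition~\ref{prop:lift} therefore gives
\[
\mathbb P(Tv\in\wh E_w)=\cK b_w(\xi_jv)\qquad(w\in\cW).
\]

\smallskip
\noindent\emph{Short rays.}
The expected number of rays with $|v|\geq\kappa N_j$ whose word is replaced is at most
\[
\sum_{w\in\cW}\ \sum_{v\in E_{w,j},\ |v|\geq\kappa N_j}\big(1-\cK b_w(\xi_jv)\big).
\]
By the continuity of $\cK b_w$, the inner sum divided by $N_j^n$ converges along $\omega$ to
\[
\int_{E_w\cap\{|y|\geq\kappa N\}}(1-\cK b_w\circ\pi)\,d\mu\leq\big\|1_{\wh E_w}-\cK b_w\circ\pi\big\|_1\leq3\eta.
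\]
So for some $j$ the expected number of points changed on these rays is at most $4\eta|\cW|\kappa^{-1}N_j^n=\epsilon N_j^n/2$. Adding the long rays, we obtain an $\cH$-free coloring that differs from $\phi_j$ at fewer than $\epsilon N_j^n$ points. This is a contradiction.
\end{proof}

\section{Proof of Propositions~\ref{prop:structure} and~\ref{prop:lift}: nilsequences}
\label{sec:nil}

We use the following three results.

\begin{thm}[Generalized von Neumann inequality; see {\cite[\S2]{GW10}}]
\label{thm:gvn}
Let $M$ be prime, let $L_1,\dots,L_t$ be nonzero, pairwise non-proportional linear forms on $(\Z/M\Z)^d$, and let $f_a\colon\Z/M\Z\to[-1,1]$. Then $|\E_x\prod_af_a(L_a(x))|\leq\min_a\norm{f_a}_{U^{t+1}}$.
\end{thm}

\begin{thm}[Green--Tao--Ziegler \cite{GTZ12}]
\label{thm:gtz}
For $t\geq1$ and $\delta>0$ there are $c,C>0$ and a finite list of nilmanifolds $H/\Gamma$, with $H$ connected and simply connected and each with a fixed metric, such that the following holds. If $f\colon[M]\to[-1,1]$ has $\norm f_{U^{t+1}[M]}\geq\delta$, then $|\E_{x\in[M]}f(x)F(h^xz)|\geq c$ for some $H/\Gamma$ in the list, some $h\in H$ and $z\in H/\Gamma$, and some $1$-bounded, $C$-Lipschitz function $F$.
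\end{thm}

\begin{thm}[Green--Tao {\cite[Theorem 8.6 and erratum]{GT12}}, equal sides]
\label{thm:gt}
Fix a nilmanifold $H/\Gamma$ with a rational filtration, an integer $t\geq1$, and $\delta>0$. If $g\colon\Z^t\to H$ is a polynomial sequence for this filtration and $(g(x)\Gamma)_{x\in[M]^t}$ is not $\delta$-equidistributed, then there is a nontrivial horizontal character $\theta$, from a finite list depending only on the fixed data, with the following property. For each $\alpha\neq0$, the coefficient of $\binom x\alpha$ in $\theta\circ g$ is within $O(M^{-|\alpha|})$ of an integer, where $|\alpha|$ is the total degree.
\end{thm}

The factorization and counting arguments below follow those of Green and Tao \cite{GT10}. Their counting lemma requires a ``flag'' condition on the linear forms, which Altman \cite{A22} removed by tracking the coefficients of each degree separately in the Lie algebra. Our use of gradings is a version of Altman's idea.

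\subsection{Regular frames}

Call a limit polynomial of standard degree \emph{major} if there is a standard $q\geq1$ such that, for each $i\geq1$, its coefficients of degree $i$ are within $O(N^{-i})$ of $q^{-1}\cdot{}^*\Z$. Write $\log g=\sum_ip_i$. Call a frame \emph{irrational} if $\zeta\circ p_i$ is not major for any $i$ and any nonzero standard rational functional $\zeta\colon\fg_i\to\R$ vanishing on $\fg_i\cap[\fg,\fg]$.

\begin{lemma}
\label{lem:equi}
Every irrational frame is regular.
\end{lemma}

\begin{proof}
Fix $m$. It suffices to show that $(g\circ T)\Gamma[m]$ is equidistributed as $T=T_0+QT'$ ranges over $T'\in[M]^{n\times m}$, where $|T_0|=O(N)$ and $M/N$ has a finite positive standard part. Filter $G[m]$ by the subalgebras of elements of degree at least $i$. The terms of degree $i$ in $\log(g\circ T)$, as a polynomial in $T'$, lie in the $i$-th subalgebra. So $T'\mapsto g\circ T$ is a polynomial sequence for this filtration.

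If equidistribution fails, Theorem~\ref{thm:gt} gives a nonzero standard rational functional $\theta$ on the Lie algebra of $G[m]$, vanishing on commutators, such that $\theta(\log(g\circ T))$ is major as a polynomial in $T'$. Substituting $T'=(T-T_0)/Q$ shows that it is major as a polynomial in $T$.

Write $\theta(\sum_\alpha Y_\alpha z^\alpha)=\sum_\alpha\zeta_\alpha(Y_\alpha)$, where $z\in\R^m$ and $\zeta_\alpha$ is a rational functional on $\fg_{|\alpha|}$. We have $[Yz^\beta,Y'z^{\beta'}]=[Y,Y']z^{\beta+\beta'}$, and $z^\alpha$ has a factor of each degree up to $|\alpha|$. Hence $\zeta_\alpha$ vanishes on $\fg_{|\alpha|}\cap[\fg,\fg]$. Now
\[
\theta(\log(g\circ T))=\sum_\alpha P_\alpha(T),\qquad P_\alpha(T)=\text{the coefficient of }z^\alpha\text{ in }\zeta_\alpha(p_{|\alpha|}(Tz)).
\]
The polynomial $P_\alpha$ is homogeneous of degree $\alpha_i$ in the $i$-th column of $T$. So different $P_\alpha$ involve different monomials, and each of them is major. Setting all columns of $T$ equal to $y$ turns $P_\alpha$ into a multinomial coefficient times $\zeta_\alpha(p_{|\alpha|}(y))$. Some $\zeta_\alpha$ is nonzero, which contradicts irrationality.
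\end{proof}

\begin{lemma}
\label{lem:factor}
Any finitely many nilfunctions are nilfunctions of a single irrational frame.
\end{lemma}

\begin{proof}
Evaluation at $1$ identifies $G[1]$ with $G$, and identifies $\Gamma[1]$ with a lattice contained in $\Gamma$. So the nilfunctions are exactly the functions
\begin{equation}
\label{eq:nilfn}
y\mapsto\st F\big(y/N,\ y\bmod Q,\ g(y)\Gamma\big)
\end{equation}
with $F$ continuous and compactly supported, and \eqref{eq:nilfn} is a nilfunction of the frame $(G,\Gamma,Q,g)$. By taking products we may assume that the given functions have the form \eqref{eq:nilfn} with the same $G,\Gamma,Q,g$. We induct on $\dim G$.

If this frame is not irrational, we have $\zeta\circ p_i=e+q$ for some $\zeta$ as above. Here $e$ and $q$ are homogeneous of degree $i$, the coefficients of $e$ are $O(N^{-i})$, and those of $q$ are limit rationals with a standard denominator. Extend $\zeta$ by zero to a Lie algebra homomorphism $\fg\to\R$. Then $G'=\exp(\ker\zeta)$ is a graded group of smaller dimension. Choose a rational $Y\in\fg_i$ with $\zeta(Y)=1$. Then
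\[
g=\exp(eY)\,g'\exp(qY)
\]
for a limit element $g'$ of $G'[n]$.

A positive integer multiple of $Y$ exponentiates into $\Gamma$. So there is a standard multiple $Q'$ of $Q$, and there are standard rational elements $\gamma_a\in G$, such that $\exp(q(y)Y)\Gamma=\gamma_a\Gamma$ whenever $y\equiv a\pmod{Q'}$. Also $e(y)$ is infinitesimally close to $\tilde e(y/N)$ for a standard polynomial $\tilde e$. The group $\Gamma'=G'\cap\bigcap_a\gamma_a\Gamma\gamma_a^{-1}$ is a lattice in $G'$. Define
\[
F'(s,a,x\Gamma')=F\big(s,\ a\bmod Q,\ \exp(\tilde e(s)Y)\,x\gamma_a\Gamma\big).
\]
Then \eqref{eq:nilfn} equals $\st F'(y/N,y\bmod Q',g'(y)\Gamma')$, and the induction hypothesis applies.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:structure}]
(a) Each $S$ is approximated in measure by a subset of $B$ determined by finitely many nilfunctions. By Lemmas~\ref{lem:equi} and~\ref{lem:factor}, these subsets are, up to null sets, preimages under $\pi$ of bounded Borel sets, for a single regular frame. Now approximate the indicators of those Borel sets in $L^1(\lambda_1)$ by continuous functions.

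(b) By telescoping and scaling, it suffices to show that the left side vanishes when all $|f_a|\leq1$ and $\E[f_1\mid\cZ]=0$. After changes on null sets, each $f_a$ is the standard part of a limit function $B\to[-1,1]$. Let $C$ be a large standard integer, let $M$ be a limit prime between $C(CN)^n$ and $2C(CN)^n$, and put
\[
\beta(y)=\sum_{i=1}^ny_i(CN)^{i-1}.
\]
Transfer $f_a$ to $\Z/M\Z$ along $\beta$, extending it by zero.

Since the $\bl_a$ generate $\Z^d$, the tuples $(X\bl_a)_a$ over any abelian group are the solutions of a fixed finite list of integer equations, and each tuple determines $X$. For large $C$, a tuple of points of $B$ satisfies these equations if and only if its image under $\beta$ satisfies them modulo $M$. So if the integral is nonzero, Theorem~\ref{thm:gvn} shows that the transfer of $f_1$ has non-infinitesimal $U^{t+1}$ norm on $\Z/M\Z$. It is supported in $[M/2]$, so the same is true of its $U^{t+1}[M]$ norm.

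By Theorem~\ref{thm:gtz}, $f_1$ correlates with $\st F(h^{\beta(y)}h_0\Gamma)$, where $H/\Gamma$ is standard, $h$ is a limit element of $H$, and $h_0$ is a bounded one. By the Arzel\`a--Ascoli theorem we may take $F$ to be standard and continuous. Conjugating $h$ and translating $F$, we may take $h_0=1$.

Let $\fh^{(1)}\supseteq\fh^{(2)}\supseteq\cdots$ be the lower central series of the Lie algebra of $H$, and let $G$ be the graded group with $\fg_i=\fh^{(i)}$. Summing the components is a rational Lie algebra homomorphism $\fg\to\fh^{(1)}$. The induced map $G\to H$ sends some lattice into $\Gamma$. It sends $g(y)=\exp(\beta(y)\log h)$, with $\log h$ placed in $\fg_1$, to $h^{\beta(y)}$. So on $B$ the correlating function has the form \eqref{eq:nilfn}. This contradicts $\E[f_1\mid\cZ]=0$.
\end{proof}

\subsection{Lifting}

\begin{proof}[Proof of Proposition~\ref{prop:lift}]
The group $\mathrm{GL}_m(\Z)$ preserves $\mu_m$ and $\lambda_m$, so we may assume that $v$ is the first basis vector. The case $m=1$ is trivial. Otherwise write $T=(y,T')$. The density of $Tv$ is
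\[
W(y)=\int h(\pi(y,T'))\,d\mu_{m-1}(T'),
\]
and we must show that $W=h_v\circ\pi$ almost everywhere.

Consider the two maps $\cX[2m-1]\to\cX[m]$ that correspond to sending $(y,T',T'')$ to $(y,T')$ and to $(y,T'')$. We claim that together they push $\lambda_{2m-1}$ to the measure under which two points of $\cX[m]$ have a common image in $\cX[1]$, distributed according to $\lambda_1$, and are conditionally independent given that image. This is clear for the real and residue coordinates, so consider the third.

Let $K$ be the kernel of $G[m]\to G[1]$. Composition with $z\mapsto z_1$ splits this map and sends $\Gamma[1]$ into $\Gamma[m]$. Hence each fiber of $G[m]/\Gamma[m]\to G[1]/\Gamma[1]$ is a single $K$-orbit. It follows that the fiber square of this map is a homogeneous space of the group $G[m]\times_{G[1]}G[m]$, and that the conditionally independent measure is its unique invariant probability measure. The group $G[2m-1]$ maps onto $G[m]\times_{G[1]}G[m]$: given logarithms $p,p'$ that agree on the first axis, take $p(z_1,z')+p'(z_1,z'')-p(z_1,0)$. So the image of the invariant measure on $G[2m-1]/\Gamma[2m-1]$ is invariant, and the claim follows.

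By the claim and regularity in dimension $2m-1$,
\[
\int W^2\,d\mu=\int h(\pi(y,T'))\,h(\pi(y,T''))\,d\mu_{2m-1}=\int h_v^2\,d\lambda_1.
\]
By regularity in dimensions $m$ and $1$, both $\int W\cdot(h_v\circ\pi)\,d\mu$ and $\int(h_v\circ\pi)^2\,d\mu$ have this same value. Hence $\norm{W-h_v\circ\pi}_2=0$.
\end{proof}

\section{Proof of Theorem~\ref{thm:counter}: the counterexample}
\label{sec:counter}

The notation of this section is independent of the previous two, except for the language of limits. Write $\T=\R/\Z$, write $\norm\cdot$ for the distance to $0$ in $\T$, and put $\arc(t)=\lfloor1000t\rfloor\in\Z/1000\Z$.

\subsection{The model}

Let $\Sigma$ be the compact dual of the discrete group $\Q^3$. It is connected and torsion-free, and we regard each $\lambda\in\Q^3$ as a homomorphism $\Sigma\to\T$. Let $e_1,e_2,e_3$ be the standard basis of $\Q^3$, and put
\[
\chi_m=me_1-e_2,\qquad\chi_m'=me_2-e_3.
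\]
For integers $m,u\geq1$ and $b\geq0$, define
\[
U_{m,u,b}=\big\{\xi\in\Sigma:\norm{(\chi_m/u)(\xi)}\leq10^{-b-1}\text{ and }\norm{(\chi'_m/u)(\xi)}\leq10^{-b-1}\big\}.
\]
Call $(m,u,b)$ \emph{good} if $u\geq10^{3m+6}$ and $10^{3b}\geq u^2$. Let $R$ be the union of the sets $U_{m,u,b}-U_{m,u,b}$ over all good triples. On such a set both characters are within $u^{-2/3}$ of zero. They are linearly independent, so $R$ has measure at most
\begin{equation}
\label{eq:red}
\sum_{m\geq1}\ \sum_{u\geq10^{3m+6}}4u^{-4/3}\leq\sum_{m\geq1}16\cdot10^{-m-2}<0.02.
\end{equation}
Fix a computable enumeration $\lambda_0,\lambda_1,\dots$ of $\Q^3$. Also identify the triples $(m,u,b)$ with the integers $i\geq0$ by a computable bijection.

A \emph{counter machine} has finitely many states, one of which is accepting, and finitely many counters with values in $\Z_{\geq0}$. In each non-accepting state it either increments a specified counter, or tests a specified counter for zero and decrements it if it is nonzero. It then moves to a state determined by the outcome. Every decidable relation on $\Z_{\geq0}$ is recognized by such a machine, with the input in the first counters and the other counters set to zero \cite{M67}.

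The rules below mention finitely many decidable relations on indices, each of arity at most four. Fix one machine, with $k\geq4$ counters, that has a starting state for each of these relations. We also require, for each $l,l'\leq4$, a starting state from which it accepts exactly when counters $l$ and $l'$ are equal.

Let $Y=\Sigma\times\T^k$, and let $p_1,\dots,p_k$ be the coordinates on $\T^k$. For $i\geq0$ put
\[
J_i=[10^{-i-3},\,2\cdot10^{-i-3})\subset\T.
\]
If $p_l(y)\in J_i$, we say that the \emph{level} $\lev_l(y)$ is $i$. If there is no such $i$, the level is undefined. The \emph{model} is the finite measurable coloring $\Phi$ of $Y$ in which the color of $y$ lists:
\begin{itemize}
\item the \emph{base arcs} $\arc(\theta(y))$ for $\theta\in\{e_1,e_2,e_3,p_1,\dots,p_k\}$;
\item for each $l\leq k$, a flag $P_l$, set if $\lev_l(y)$ is defined;
\item for each state $q$, a flag $A_q$, set if all levels of $y$ are defined and the machine accepts when started in state $q$ with counters $(\lev_l(y))_l$;
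\item for $l=1,2$, the value $c_l(y)=\arc(\lambda_i(y))$ and a flag $M_l$, set if $y\in U_i$, where $i=\lev_l(y)$ (if this level is undefined, then $c_l(y)=0$ and $M_l$ is not set);
\item a flag \emph{red}, set if $y\in R$.
\end{itemize}
Here $\lambda_i$, $U_i$, and $R$ refer to the $\Sigma$-component of $y$. The set of colors is the full product of the ranges of these components.

\subsection{The patterns}

A \emph{test} for a statement about some points is a condition on the colors of these points and of a bounded number of auxiliary points. Each test below is \emph{sound}: if it is passed in the model, then the statement is true.

\begin{enumerate}[(T1)]
\item \emph{$ap_l(y)\leq bp_l(y')$, for fixed integers $1\leq a,b\leq30$.} Require the $p_l$-arcs of $y$ and $y'$ to be $0$ or $1$, and read $p_l(y)$ and $p_l(y')$ as numbers in $[0,0.002)$. Take auxiliary points $v$ and $by'-ay-v$, and require their $p_l$-arcs to lie in $\{0,\dots,249\}$. Then $bp_l(y')-ap_l(y)$ lies in $(-0.06,0.06)$, and lies in $[0,1/2)$ modulo $1$, so it is nonnegative.

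\item \emph{$\lev_l(y)=\lev_l(y')$.} Require both points to have the flag $P_l$, and test that $p_l(y)\leq3p_l(y')$ and $p_l(y')\leq3p_l(y)$. This is sound because numbers in different intervals $J_i$ have ratio greater than $5$. Replacing $p_l(y)$ by $10p_l(y)$ gives a test for $\lev_l(y)=\lev_l(y')+1$. To test $\lev_l(y)=0$, require the $p_l$-arc of $y$ to be $1$.

\item \emph{$(\lev_{l_1}(y_1),\dots,\lev_{l_h}(y_h))$ satisfies one of our relations, where $l_1,\dots,l_h\in\{1,2\}$.} Take an auxiliary point $w$ with the flag of the starting state for that relation, and test that $\lev_s(w)=0$ for $s>h$. For each $s\leq h$, take an auxiliary point $w_s$ with the flag of the starting state for equality of counters $l_s$ and $s$. Use (T2) to test that $\lev_{l_s}(w_s)=\lev_{l_s}(y_s)$ and $\lev_s(w_s)=\lev_s(w)$.
\end{enumerate}

A \emph{reading} at a point $x$ is a pair of points $y$ and $y-x$ with $\lev_1(y)=\lev_2(y-x)$. Its \emph{index} is this common level $i$, and we also call it a reading \emph{of $\lambda_i$}. Its \emph{value} is $(c_1(y)-c_2(y-x))/1000\in\T$. It is \emph{marked} if $y$ has the flag $M_1$ and $y-x$ has the flag $M_2$. In the model, the value is within $0.001$ of $\lambda_i(x)$, and a marked reading shows that $x\in U_i-U_i$.

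We impose the following rules. Every hypothesis about pointers $p_l$, levels, or indices is to be checked by the tests above.

\begin{enumerate}[(R1)]
\item For each base arc $a$, we have $a(x+y)-a(x)-a(y)\in\{0,1\}$.

\item If the $p_l$-arc of $y$ is $1$, then $y$ has the flag $P_l$. If $\lev_l(y')=\lev_l(y'')$ and $p_l(y')\leq10p_l(y)\leq p_l(y'')$, then $y$ has the flag $P_l$.

\item A point with all the flags $P_l$ has the flag of the accepting state. If one step of the machine leads from state $q$ and counters $(\lev_l(w))_l$ to state $q'$ and counters $(\lev_l(w'))_l$, and $w'$ has the flag $A_{q'}$, then $w$ has the flag $A_q$. (This uses (T2), once for each instruction and outcome.)

\item Readings of the same index at $x_1$, $x_2$, and $x_1+x_2$ have values satisfying $\norm{r_1+r_2-r_3}\leq0.003$. So do readings of $\lambda$, $\lambda'$, and $\lambda+\lambda'$ at the same point.

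\item A reading of $e_s$ at $x$ has value within $0.002$ of $a(x)/1000$, where $a$ is the $e_s$-arc.

\item Let $l\in\{1,2\}$ and $\lev_l(x)=(m,u,b)$, and put $b'=\max(b-1,0)$. Suppose that there are readings of $10^{b'}\chi_m/u$ and $10^{b'}\chi'_m/u$ at $x$ with values within $0.009$ of zero. If $b\geq1$, suppose also that there is a marked reading at $x$ of index $(m,u,b-1)$. Then $x$ has the flag $M_l$.

\item If there is a marked reading at $x$ whose index is good, then $x$ is red.
\end{enumerate}

The model obeys every rule at all points. This is immediate except for (R6) with $b\geq1$. In that case let $\lambda$ be $\chi_m/u$ or $\chi_m'/u$. The marked reading gives $\norm{\lambda(x)}\leq2\cdot10^{-b}$. Hence $10^{b-1}\norm{\lambda(x)}=\norm{10^{b-1}\lambda(x)}\leq0.01$, that is, $\norm{\lambda(x)}\leq10^{-b-1}$, as required.

Each rule concerns finitely many linear systems, whose entries are the named points and all the auxiliary points. Let $\cH_1$ be the finite family of patterns on these systems whose colors satisfy the hypotheses of the rule and violate its conclusion. The model has no instance of any of them.

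Each system is built by repeating one step: adjoin a new variable $v$ as an entry, and possibly one more entry $\ell\pm v$, where $\ell$ is a nonzero form in the earlier variables. The forms $v^2$ and $(\ell\pm v)^2$ are linearly independent modulo polynomials in the earlier variables. So by induction every pattern in $\cH_1$ has complexity 1. (The induction also shows that distinct entries are non-proportional, so the form $by'-ay$ in (T1) is nonzero.) We represent each system by the matrix that expresses the other entries in terms of the free variables. This matrix contains an identity submatrix with the full number of rows.

\subsection{The finite colorings}

We first prove Theorem~\ref{thm:counter} for $\cH_1$, with the interval $[-N,N]$ in place of $[N]$. So let $D$ be $[-N,N]\cap\Z$ or a finite abelian group of exponent $n$. We say that $D$ is \emph{large} if $N$, respectively $n$, is large.

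Let $\delta>0$. The group $Y$ is the inverse limit of the tori $Y_L=\T^{3+k}$ with coordinates $e_1/L$, $e_2/L$, $e_3/L$, $p_1,\dots,p_k$. Hence for some $L$ there is a coloring $\Phi'$ of $Y_L$, constant on the cubes of a finite grid, which has the same base arcs as $\Phi$ and agrees with $\Phi$ outside a set of arbitrarily small measure. Every nonzero integer linear form pushes Haar measure on a power of $Y$ to Haar measure on $Y$. So we can arrange that each pattern of $\cH_1$ has density less than $\delta/2$ in $\Phi'$. By \eqref{eq:red}, we can also arrange that the red set of $\Phi'$ has measure less than $0.03$.

The subtori $\{(a,ma,m^2a,z):a\in\T,\ z\in\T^k\}$ equidistribute in $Y_L$ as $m\to\infty$. Fix $m$ so large that the same strict bounds hold on this subtorus. Define
\[
\vartheta(x)=\big(\gamma_0(x),\ m\gamma_0(x),\ m^2\gamma_0(x),\ \gamma_1(x),\dots,\gamma_k(x)\big)\in Y_L,\qquad\phi=\Phi'\circ\vartheta,
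\]
with the following choice of characters $\gamma_l$.
\begin{itemize}
\item For an interval, $\gamma_l(x)=\alpha_lx$, where $1,\alpha_0,\dots,\alpha_k$ are fixed and linearly independent over $\Q$.
\item For a group, $\gamma_0$ is a character of order $n$, and $\gamma_l=\lfloor\log n\rfloor^l\gamma_0$.
\end{itemize}
In both cases $\vartheta$ equidistributes in the subtorus as $D$ becomes large. Thus, for large $D$, every pattern of $\cH_1$ has density at most $\delta$ in $\phi$. Note that
\begin{equation}
\label{eq:relation}
\chi_m\circ\vartheta=\chi_m'\circ\vartheta=0.
\end{equation}

\begin{prop}
\label{prop:far}
There is $c>0$ such that, for all large $D$, every coloring that differs from $\phi$ on at most $|D|/300$ points has $H$-density at least $c$ for some $H\in\cH_1$.
\end{prop}

We use the removal lemma of Kr\'al', Serra, and Vena \cite{KSV13} in the following special case. Let $A$ be an integer $\ell\times k'$ matrix with an $\ell\times\ell$ identity submatrix, and let $S_1,\dots,S_{k'}$ be subsets of a finite abelian group $G$. If $Ax=0$ has $o(|G|^{k'-\ell})$ solutions with $x_i\in S_i$, then all of them can be destroyed by deleting $o(|G|)$ elements from each $S_i$. This applies to $[-N,N]$ after embedding it in a cyclic group of order $CN$ for a large constant $C$.

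\begin{proof}
Suppose not. Take a sequence of increasingly large domains, all intervals or all groups, with recolorings in which all the densities tend to zero. Pass to the limit $\phi'\colon D\to[r]$, where $D$ now carries its Loeb probability measure. From here on, characters are replaced by their standard parts and all colors refer to $\phi'$. By the removal lemma there is a null set $E$ such that \emph{every rule holds whenever all the points involved lie in $D\setminus E$}.

Let $D_0=[-N/100,N/100]$ in the interval case and $D_0=D$ in the group case. We will show that almost every point of $D_0$ is red. This is a contradiction: at most $3\%$ of $D_0$ is red under $\phi$, and $0.97/100>1/300$.

\smallskip
\noindent\emph{Step 1: the base arcs come from characters.}
Let $\theta$ be one of $e_1,e_2,e_3,p_1,\dots,p_k$ composed with $\vartheta$, and let $a$ be the corresponding component of $\phi'$. For $x\notin E$, there is $y$ such that $y$ and $x+y$ lie in $D\setminus E$ and were not recolored. By (R1), there is a real number $\rho(x)$ with
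\begin{equation}
\label{eq:rho}
\rho(x)\equiv a(x)-1000\,\theta(x)\pmod{1000},\qquad|\rho(x)|\leq2.
\end{equation}
By (R1) again, $\rho(x+y)-\rho(y)\in[\rho(x),\rho(x)+1]$ whenever $x,y,x+y\in D\setminus E$.

In the group case, for almost every $y$ the progression $y,y+x,y+2x,\dots$ avoids $E$. Since $\rho$ is bounded, we get $0\in[\rho(x),\rho(x)+1]$. Put $\tilde\theta=\theta$.

In the interval case let $s(x)=\st(x/N)$, and add to $E$ the points with $s(x)=0$. For $x\notin E$, let $I(x)$ be the interval $[\rho(x),\rho(x)+1]$ divided by $s(x)$. Across any step of length $|x|$ between points outside $E$, the slope of $\rho$ as a function of $s$ lies in $I(x)$. Suppose that $I(x)$ lies strictly above $I(x')$. Walk in $D$, adding $|x|$ at negative points and subtracting $|x'|$ at the others. For almost every starting point, the walk avoids $E$ at all standard times, and $\rho$ tends to infinity along it. This is impossible. So the closed intervals $I(x)$ meet pairwise and have a common point $\beta$. Put $\tilde\theta=\theta+\beta s/1000$.

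In both cases $1000\tilde\theta(x)\in[a(x),a(x)+1]$ modulo $1000$ for all $x\notin E$. From now on, $p_l$ denotes the map $\tilde\theta$ for $\theta=p_l\circ\vartheta$, and levels in $D$ are defined using these maps. The map $(p_1,\dots,p_k)\colon D\to\T^k$ is additive and equidistributed. In the interval case, by Weyl's criterion, it is also equidistributed on the multiples of any standard integer in any subinterval of positive measure.

Add to $E$ the null set on which some $p_l$ is rational. Then the $p_l$-arc of every $x\notin E$ equals $\arc(p_l(x))$. In the interval case, also add to $E$ all nonzero standard rational multiples of its points that lie in $D$. Call the points of $D_0\setminus E$ \emph{typical}.

\smallskip
\noindent\emph{Step 2: true statements pass their tests.}
Let $y,y'$ be typical, with $p_l(y),p_l(y')\in(0,0.002)$ and $ap_l(y)<bp_l(y')$. The points $v\in D_0$ with $0<p_l(v)<bp_l(y')-ap_l(y)$ have positive measure. For almost all of them, both $v$ and $by'-ay-v$ lie in $D\setminus E$. So (T1) is passed with auxiliary points outside $E$.

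We show by induction on $i$ that every typical $y$ with $\lev_l(y)=i$ has the flag $P_l$. For $i=0$ this is the first part of (R2). For $i\geq1$, the number $10p_l(y)$ is interior to $J_{i-1}$. So there are typical $y',y''$ of level $i-1$ with $p_l(y')<10p_l(y)<p_l(y'')$, and the second part of (R2) applies. It follows that all true statements in (T2) about typical points pass their tests.

Every tuple in $\Z_{\geq0}^k$ is the tuple of levels of some typical point. By (R3) and induction on the running time, a typical point $w$ has the flag $A_q$ whenever its levels are defined and the machine accepts from state $q$ with these counters. Hence all true statements in (T3) about typical points pass their tests, again with auxiliary points outside $E$.

\smallskip
\noindent\emph{Step 3: the readings define a homomorphism.}
Let $x$ be typical and $i\geq0$. The set of $y$ with
\[
y,\ y-x\in D_0,\qquad p_1(y)\in J_i,\qquad p_2(y)-p_2(x)\in J_i
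\]
has positive measure. So there is a reading at $x$ of index $i$ whose two points are typical. Fix one, and call its value $f_x(\lambda_i)$. By (R4),
\[
f_x(\lambda)+f_x(\lambda')-f_x(\lambda+\lambda')\equiv\partial(\lambda,\lambda')\pmod1
\]
for a real function $\partial$ on $\Q^3\times\Q^3$ with $|\partial|\leq0.003$.

We apply the usual averaging argument for approximate characters (see \cite{K82}). The identity
\[
\partial(\lambda,\lambda')+\partial(\lambda+\lambda',\lambda'')=\partial(\lambda',\lambda'')+\partial(\lambda,\lambda'+\lambda'')
\]
holds modulo $1$, and hence exactly. Let $\bar\partial(\lambda)$ be the average of $\partial(\lambda,\cdot)$ under an invariant mean on $\Q^3$. Averaging the identity over $\lambda''$ shows that $f_x-\bar\partial$ is a homomorphism $\Q^3\to\T$. That is, there is $t(x)\in\Sigma$ with
\begin{equation}
\label{eq:t}
\norm{\lambda(t(x))-f_x(\lambda)}\leq0.003\qquad\text{for all }\lambda\in\Q^3.
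\end{equation}
Suppose that $x_1$, $x_2$, and $x_1+x_2$ are typical. By (R4) and \eqref{eq:t}, every $\lambda$ sends $t(x_1)+t(x_2)-t(x_1+x_2)$ to within $0.012$ of zero. A subgroup of $\T$ this small is trivial, so $t(x_1+x_2)=t(x_1)+t(x_2)$.

By (R5), \eqref{eq:rho}, and \eqref{eq:t}, for typical $x$ and $s=1,2,3$ we have
\[
e_s(t(x))\equiv e_s(\vartheta(x))+\Delta_s(x)\pmod1
\]
for a real number $\Delta_s(x)$ with $|\Delta_s(x)|\leq0.007$. Each $\Delta_s$ is additive on typical triples.

\smallskip
\noindent\emph{Step 4: the roots of $\chi_m$ and $\chi_m'$ are small.}
For standard $u\geq1$, let $D_u$ be the set of multiples of $u$ in the interval case, and let $D_u=D$ in the group case. We claim that every typical $x\in D_u$ satisfies
\begin{equation}
\label{eq:small}
\norm{(\chi_m/u)(t(x))}\leq\frac{m+1}u\quad\text{and}\quad\norm{(\chi'_m/u)(t(x))}\leq\frac{m+1}u.
\end{equation}

In the interval case write $x=ux'$. The points $x',2x',\dots,ux'$ are all typical, so $t(x)=ut(x')$ and $\Delta_s(x')=\Delta_s(x)/u$. By \eqref{eq:relation},
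\[
(\chi_m/u)(t(x))=\chi_m(t(x'))\equiv m\Delta_1(x')-\Delta_2(x')\pmod 1.
\]
The same computation applies to $\chi_m'$, and \eqref{eq:small} follows.

In the group case, extend $t$ to all of $D$ by $t(x)=t(x+y)-t(y)$, for any $y$ with $y,x+y\notin E$. Given $x$ and such a $y$, the right side is unchanged when $y$ is replaced by $y+z$, for almost every $z$. So the extension is well defined, and it is a homomorphism. Now $e_s\circ t-e_s\circ\vartheta$ is a homomorphism $D\to\T$ with values within $0.014$ of zero, so it vanishes. In particular $e_1\circ t=L\gamma_0$ and $\chi_m\circ t=\chi_m'\circ t=0$.

Since $\Sigma$ is torsion-free, $t$ kills every element of standard finite order. If a standard integer $q$ divides the exponent $n$, then there is $x$ with $qx=0$ and $\gamma_0(x)=1/q$, and hence $q$ divides $L$. So for each standard prime, the corresponding primary component of $D$ is killed by $L$, and therefore by $t$. Multiplication by that prime is onto on the complementary component. Thus $t(D)$ is divisible. Writing $t(x)=ut(x')$, we find that both quantities in \eqref{eq:small} are zero.

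\smallskip
\noindent\emph{Step 5: almost every point is red.}
For standard $u$, let $b_0$ be the least integer with $10^{3b_0}\geq u^2$, so that $10^{b_0}\leq10u^{2/3}$. If $u$ is large enough in terms of $m$, then $(m,u,b_0)$ is good and $10^{b_0}(m+1)/u\leq0.006$. Fix such a $u$. By \eqref{eq:t} and \eqref{eq:small}, for every typical $x\in D_u$ and every $0\leq b'\leq b_0$, the chosen readings of $10^{b'}\chi_m/u$ and $10^{b'}\chi_m'/u$ at $x$ have values within $0.009$ of zero.

We prove two statements by induction on $b\leq b_0$.
\begin{enumerate}[(i)]
\item For $l=1,2$, every typical $x\in D_u$ with $\lev_l(x)=(m,u,b)$ has the flag $M_l$.
\item Every typical $x\in D_u$ has a marked reading of index $(m,u,b)$ whose two points are typical.
\end{enumerate}
Statement (i) follows from (R6), using (ii) for $b-1$ if $b\geq1$. For (ii), the set of $y$ considered at the start of Step 3 meets $D_u$ in positive measure. So we can choose a reading with $y$ and $y-x$ typical and in $D_u$, and it is marked by (i).

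By (ii) for $b_0$ and (R7), every typical point of $D_u$ is red. This holds for all large standard $u$. The sum of the reciprocals of the primes diverges, so the union of these sets $D_u$ has full measure. This gives the contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
It remains to pass from $[-N,N]$ to $[N]$. Use ordered pairs of the old colors as the new colors. For each $(A,\psi)\in\cH_1$ and each sign vector $\sigma$, put into $\cH$ every pattern $(A\operatorname{diag}(\sigma),\psi')$ such that $\psi(i)$ is the first entry of $\psi'(i)$ when $\sigma_i=1$ and the second entry when $\sigma_i=-1$. These patterns have complexity 1.

On $[N]$, or on the group, give $x$ the color $(\phi(x),\phi(-x))$. Each instance $(x_i)$ of a pattern in $\cH$ gives an instance $(\sigma_ix_i)$ in $\phi$. So (1) holds, after rescaling $\delta$ by a constant.

For (2), a recoloring of at most $N/300$ points of $[N]$ determines a recoloring of at most $2N/300$ points of $[-N,N]$. In the latter, Proposition~\ref{prop:far} gives a positive density of instances of some pattern in $\cH_1$. All but an $O(1/N)$-fraction of the solutions have no zero entry, and each instance with no zero entry gives an instance of a pattern in $\cH$ in $[N]$. In a group, apply Proposition~\ref{prop:far} to the first component of the recoloring. In both cases (2) follows by the pigeonhole principle, with a smaller $c$.
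\end{proof}

\section{Extensions}
\label{sec:ext}

\subsection{Translation-invariant patterns in the integers}

\begin{proof}[Proof of Corollary~\ref{cor:ti}]
Take $\cH_0$ and $\delta$ from Theorem~\ref{thm:main} with $n=2$. Given $\phi\colon[N]\to[r]$, color $[N]^2$ by $\tilde\phi(x,y)=\phi(x)$. A system $Ax=0$ has at most $N^{k-\rank A}$ solutions in $[N]$, so each $H$-density of $\tilde\phi$ is at most the $H$-density of $\phi$. Thus $\tilde\phi$ can be changed at no more than $\epsilon N^2$ points to give an $\cH$-free coloring $\tilde\phi'$.

For some $y$, the row $\phi'=\tilde\phi'(\cdot,y)$ differs from $\phi$ at no more than $\epsilon N$ points. If $(x_i)$ were an instance in $\phi'$, then by translation invariance $((x_i,y))$ would be an instance in $\tilde\phi'$. So $\phi'$ is $\cH$-free.
\end{proof}

\subsection{Remaining questions}

The family in Theorem~\ref{thm:counter} is very large, and we do not know whether there is a counterexample supported on a single equation. We also do not know whether Corollary~\ref{cor:ti} has an analog in $\Z/p\Z$.

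\end{document}
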